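\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\To}{\Rightarrow}

\title{Measuring the XCB Proof:\\ Twenty-One Steps Suffice, and Exactly Eleven Variables Are Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
How economically can one prove that $XCB=e(x,e(e(e(x,y),e(z,y)),z))$ is a single axiom for the classical equivalential calculus? Wos, Ulrich, and Fitelson derived symmetry and transitivity from it in 25 applications of condensed detachment, using formulas with as many as twelve distinct variables. They left open whether either number can be lowered. We give a proof of 21 steps, and we determine the second number exactly. Eleven variables suffice to derive symmetry, transitivity, and each of the other thirteen shortest single axioms. With ten, none of these fifteen formulas can be derived, however long the proof.
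\end{abstract}

\section{History, Significance, and Terminology}

Wos, Ulrich, and Fitelson \cite{WUF,WUF2} completed the list of shortest single axioms for the equivalential calculus by showing that
\[ e(x,e(e(e(x,y),e(z,y)),z)) \tag{XCB}\]
belongs on it. Their proof has 25 steps, and its longest formulas have twelve distinct variables and 47 symbols. In \cite{WUF} they ask for a proof of at most 24 steps, and they record that it is unknown whether fewer than twelve variables will do. This article answers both questions, the second with the best possible bound. The \emph{width} of a proof is the largest number of distinct variables in any one of its lines.

\begin{theorem}\label{short}
There is a proof from $XCB$, consisting of 21 applications of condensed detachment, that contains both transitivity and symmetry.
\end{theorem}

\begin{theorem}\label{width}
Let $\varphi$ be symmetry, transitivity, or one of the thirteen other shortest single axioms. The least width of a condensed detachment proof of $\varphi$ from $XCB$ is exactly eleven. Equivalently, formulas of 43 symbols suffice and cannot be avoided.
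\end{theorem}

Section 2 sets up a notation in which very long formulas can be handled. Section 3 gives the short proof and the narrow one, and Section 4 proves the lower bound. The arguments are meant to be checked by hand and have not been verified by a program.

\subsection{The Equivalential Calculus}

We write $st$ for $e(s,t)$, calling $s$ the antecedent and $t$ the consequent. A formula is a theorem when each of its variables occurs an even number of times. Symmetry $(xy)(yx)$ and transitivity $(xy)((yz)(xz))$ form a basis \cite{Wos}. Condensed detachment produces the most general $t$ for which $st$ is an instance of the major premiss and $s$ is an instance of the minor premiss \cite{K83,MP}.

A formula has the \emph{2-property} if each of its variables occurs exactly twice. With $n$ variables it then has $4n-1$ symbols. Condensed detachment preserves the 2-property \cite{Bel,K82}. If one formula with the 2-property is an instance of another, then it has at least as many variables, and the two are alphabetical variants unless the first repeats a compound subformula. To verify a proof it is therefore enough to obtain each line by detachment from instances of earlier lines.

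The other thirteen shortest single axioms are
\[(xy)((zy)(xz)),\quad (xy)((xz)(zy)),\quad (xy)((zx)(yz)),\]
and
\[\begin{array}{llll}
((xy)z)(y(zx)), & x((y(xz))(zy)), & (x(yz))(z(xy)), & (xy)(z((yz)x)),\\
(xy)(z((zy)x)), & ((x(yz))z)(yx), & ((x(yz))y)(zx), & x((y(zx))(zy)),\\
x((yz)((xz)y)), & x((yz)((zx)y)).
\end{array}\]

\subsection{History}

The first three of these axioms are due to {\L}ukasiewicz \cite{Luk}, the next seven to Meredith \cite{MP}, the eleventh to Kalman \cite{K78}, and the last two to Winker \cite{W83}. The status of $XCB$ was left open by Peterson \cite{Pet} in 1977 and settled in \cite{WUF,WUF2} with the program OTTER. Stickel \cite{Sti} gave a 10-step proof of reflexivity from $XCB$. As I recall, Wos later reported a 22-step proof of the full result. I have not located a citable source for it, and I know of nothing shorter. I know of no earlier proof of width below twelve.

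Several ideas used here come from that literature. Copies of $XCB$ inside a theorem are abbreviated by single letters in \cite{WUF2}. The route through the converse of $XCB$, which is Hodgson's formula $CXM$ \cite{Hod}, is that of \cite{WUF}, and so are the first three and the last seven steps of our short proof. Lemma~\ref{machine} generalizes the step in which the two 47-symbol formulas of \cite{WUF} meet. The method of confining all deducible formulas to a list of schemata was used in \cite{W83} to show that other candidate axioms are too weak.

\section{A Schematic Methodology}

A \emph{word} is a finite, possibly empty, sequence $\alpha=(a_1,\dots,a_n)$ of formulas, called its \emph{letters}. Greek letters denote words, and
\[\alpha t=a_1(a_2(\cdots(a_nt))).\]
We use five schemata:
\begin{gather*}
F(t)=((ty)(zy))z,\qquad G(\alpha)=((\alpha u)y)(uy),\qquad H(\alpha)=uF(\alpha u),\\
K(a)=(za)z,\qquad L(\alpha)=u(\alpha u).
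\end{gather*}
In this section and the next, each schema introduces fresh variables, and each occurrence of a named theorem is a copy with variables of its own. We write $X$ for $XCB$. It is $H$ of the empty word.

Write $a*b\To c$ if $b'c$ is an instance of $a$ for some instance $b'$ of $b$. More generally, $a*\beta\To c$ means that $\beta'c$ is an instance of $a$ for some word $\beta'$ of instances of the letters of $\beta$. Such statements compose: $a*b_1\To c_1$ and $c_1*b_2\To c_2$ give $a*(b_1,b_2)\To c_2$.

\begin{lemma}\label{rules}
The following hold. In (1)--(3) the arguments of the schemata are arbitrary formulas and are left uninstantiated.
\begin{enumerate}
\item[(1)] $H(\alpha)*b\To F(\alpha b)$.
\item[(2)] $F(a)*H(\alpha)\To G(\alpha,a)$.
\item[(3)] $G(\beta)*H(\alpha)\To H(\alpha,\beta)$.
\item[(4)] $L(\alpha)*b\To\alpha b$.
\item[(5)] If $a*\beta\To c$, then $G(a,\gamma)*G(\beta)\To L(c,\gamma)$.
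\item[(6)] If $a*b\To c$, then $G(a)*F(b)\To K(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (4), put $u=b$. For the others take the following instances of the minor premiss. In (2) take $(ay)(zy)$ with $z=((\alpha(ay))r)(yr)$. In (3) take $(\beta u)F(\alpha(\beta u))$. In (5) take $((\beta'c)(\gamma u))(c(\gamma u))$. In (6) take $((b'c)(zc))z$.
\end{proof}

The case $\alpha$ empty of (2) will be used often:
\[\text{$F(t)$ has an instance $X'G(t)$, with $t$ unchanged and $X'$ an instance of $X$.}\tag{$\dagger$}\]

The formulas in Lemma~\ref{rules} merely rearrange theorems already at hand. The next lemma is our source of theorems of new shapes.

\begin{lemma}\label{machine}
Let $x,y,s$ be formulas, and let $\alpha'$ be a word of instances of the letters of $\alpha$. Suppose that $(\alpha'(xy))s$ is an instance of $d$ and that $ys$ is an instance of $e$. If $A*a\To H(\alpha)(de)$, then $F(a)*(AX)\To x$.
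\end{lemma}

\begin{proof}
Put $q=((\alpha'(xy))s)(ys)$, an instance of $de$. Then $qy$ has the form $F(\alpha'(xy))$, so $p=(xy)(qy)$ is an instance of $H(\alpha)$. Hence $c=pq$ is an instance of $H(\alpha)(de)$, and $a'c$ is an instance of $A$ for some instance $a'$ of $a$. Also $c=((xy)(qy))q$ has the form $F(x)$, so $xc$ is an instance of $X$. Now detach $(a'c)(xc)$ from the instance $((a'c)(xc))x$ of $F(a)$.
\end{proof}

\section{Proof and Refinement}

\subsection{Twenty-One Steps}

We use the abbreviations
\begin{gather*}
g=G(X,X,X),\qquad d=L(H(X),X,X),\qquad Y=F(z)z,\qquad Q=((qp)q)p,\\
t_0=X(Xy),\qquad t_1=X(t_0X),\qquad N=((t_1X)r)(yr).
\end{gather*}
In the second column, $i*j$ names the major and the minor premiss. The last column gives the part of Lemma~\ref{rules} that justifies the line.

\begin{center}
{\bf A 21-Step Proof from $XCB$}\\[4pt]
\begin{tabular}{rclrc}
line & from & formula & variables & rule\\ \hline
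0 & & $X$ & 3 & \\
1 & $0*0$ & $F(X)$ & 5 & (1)\\
2 & $1*0$ & $G(X)$ & 5 & (2)\\
3 & $2*0$ & $H(X)$ & 6 & (3)\\
4 & $2*3$ & $H(X,X)$ & 9 & (3)\\
5 & $1*4$ & $g$ & 11 & (2)\\
6 & $0*5$ & $F(g)$ & 13 & (1)\\
7 & $6*0$ & $G(g)$ & 13 & (2)\\
8 & $7*7$ & $L(d)$ & 14 & (5)\\
9 & $8*4$ & $d\,H(X,X)$ & 22 & (4)\\
10 & $7*0$ & $H(g)$ & 14 & (3)\\
11 & $10*9$ & $F(g(d\,H(X,X)))$ & 35 & (1)\\
12 & $5*1$ & $G(X)\,X$ & 8 & \\
13 & $11*12$ & $N$ & 17 & \\
14 & $13*1$ & $Y$ & 3 & \\
15 & $0*14$ & $F(Y)$ & 5 & (1)\\
16 & $15*3$ & $G(X,Y)$ & 8 & (2)\\
17 & $16*14$ & $(xy)((yz)(xz))$ & 3 & \\
18 & $15*14$ & $Q$ & 2 & \\
19 & $17*18$ & $(pr)(((qp)q)r)$ & 3 & \\
20 & $17*19$ & $((((qp)q)r)s)((pr)s)$ & 4 & \\
21 & $20*14$ & $(pr)(rp)$ & 2 &
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{short}]
We verify the lines that need comment.

\emph{Line 8.} Lines 1--3 show $X*(X,X,X)\To H(X)$. By (5), $g*g\To d$. By (5) again, $G(g)*G(g)\To L(d)$.

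\emph{Line 12.} Let $w=X'G(X)$ be the instance of $F(X)$ given by $(\dagger)$. With the same copy of $X$, the formula $X_1=Xw$ is an instance of $X$. Let $X_2$ be a new copy of $X$. The instance $((Xw)(X_2w))X_2$ of line 1 equals $(X_1(X_2(X'G(X))))X_2$. Detaching it from $g$ leaves $G(X)X_2$.

\emph{Line 13.} We apply Lemma~\ref{machine} with $\alpha=(X,X,X)$, $e=H(X,X)$, $A=G(X)$, and $a=g(de)$. By (3), $g$ has an instance $X'H(\alpha)$, and therefore $A*a\To H(\alpha)(de)$. Next start from $F(t_0)$ and detach $H(X)$ once and $X$ five times. By (1)--(3) the results are
\[G(X,t_0),\quad H(X,t_0),\quad F(t_1),\quad G(t_1),\quad H(t_1),\quad F(t_1X).\]
The last of these has the instance $Ny$. So $F(t_0)$ has an instance $s=\theta(Ny)$, with $t_0$ unchanged, where $\theta$ consists of an instance of $H(X)$ followed by five instances of $X$. Then $ys$ is an instance of $e$. If $\alpha'$ consists of the last three letters of $\theta$, then $(\alpha'(Ny))s$ is an instance of $d$. The lemma gives $N$.

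\emph{Line 14.} In $N$ put $y=F(z)$ and $r=z$. Instantiate the first $X$ in $t_0$ as $zy$. Give the second $X$ in $t_0$ and the last $X$ in $t_1$ a common value $b$. Then $t_1=Xw$, where $w=((zy)(by))b$ has the form $F(z)$. The $X$ that follows $t_1$ in $N$ can thus be instantiated as $zw$. The antecedent of $N$ becomes $((Xw)(zw))z$, an instance of line 1, and the consequent becomes $F(z)z$.

\emph{Line 17.} Let $w=(yz)(xz)$. By $(\dagger)$, $F(w)$ has an instance $X'(((wx)y)(xy))$, and $(wx)y$ is a copy of $Y$. So $Y$ has an instance $(X'(Y(xy)))w$. Detaching it from line 16 leaves $(xy)w$.

\emph{Line 18.} Let $b=qp$ and $w=Qb=((bq)p)(qp)$. Then $wq$ has the form $F(bq)$, so $Y'=(wq)(bq)$ is an instance of $Y$. So is $(((wq)(bq))b)w=(Y'b)(Qb)$. Detaching the latter from line 15 leaves $Q$.

\emph{Lines 19--21.} Lines 19 and 20 are immediate. Putting $q=s=rp$ in line 20 turns its antecedent into an instance of $Y$ and its consequent into $(pr)(rp)$.
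\end{proof}

Line 11 has 139 symbols, far beyond the limits of 48 and 64 placed on the searches described in \cite{WUF}.

\subsection{Eleven Variables}

Call a formula \emph{available} if it has a proof from $XCB$ of width at most eleven. We show that the fifteen formulas of Theorem~\ref{width} are available. Lines 0--3 above are available. If $a$ is available and has at most nine variables, then so are $F(a)$ and $G(a)$.

\medskip\noindent
\emph{Step 1: $Q$ and reflexivity.} We have $H(X)*X\To F(XX)$ and then $G(XX)$, each with eight variables. Since $(XX)*X\To X$, rule (5) gives $G(XX)*G(X)\To L(X)$, and then $G(G(XX))*G(G(X))\To L(L(X))$. By (4) and (1) we get $L(X)X$ and $F(L(X)X)$. No formula so far has more than ten variables.

Apply Lemma~\ref{machine} with $\alpha$ empty, $A=d=L(X)$, $e=X$, and $a=de$. For $y=qp$, the formula $Qy$ is an instance of $G(y)$. So by $(\dagger)$, $s=X'(Qy)$ has the form $F(y)$, and the lemma gives $Q$. Putting $z=Xy$ in $F(X)$ shows $Q*F(X)\To(Xy)y$. Detaching this from $G(X)$ gives $I=yy$.

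\medskip\noindent
\emph{Step 2: a derived rule.} Since $I*a\To a$, rules (5) and (6) give $L(a)$ and $K(a)$ from $G(I)$ for every available $a$ with at most nine variables. In particular $K(X)$, $K(F(X))$, and, by (4), $IX$ are available.

Let $d$ and $e$ be available, with at most four and nine variables respectively. Rules (3), (2), and (5) give $H(I)$, $G(I,d)$, and $L(X,d)$, the last with at most eight variables. Hence $L(L(X,d))$ and $L(X,d)X$ are available, as is $F(e)$. Lemma~\ref{machine}, with $\alpha$ empty, $A=L(X,d)$, and $a=e$, now yields the following.
\[\text{If $(xy)s$ is an instance of $d$ and $ys$ is an instance of $e$, then $x$ is available.}\tag{$\ddagger$}\]

\medskip\noindent
\emph{Step 3: two families.} Let $c$ and $c'$ be available, with six variables between them. Rules (3) and (2) give $H(c)$ and $G(c,c')$, and
\[K(X)*G(c,c')\To(c(c'u))F(u).\]
This formula has nine variables. Use it as $e$ in $(\ddagger)$, with $d=L(X)$, $y=c(c'u)$, and $x=(uc)(c'u)$. Since $xy$ is an instance of $G(u)$, $(\dagger)$ supplies $s=X'(xy)$ of the form $F(u)$. So
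\[E(c,c')=(uc)(c'u)\]
is available.

The second family is $T(c)=(ur)((uc)r)$. Suppose that $c=zw$ has at most three variables and that $T(c)$ is available. Putting $u=Xw$ and $r=z$ shows $K(F(X))*T(c)\To(Xw)z$. Detaching this from $G(X)$ gives the converse $wz$ of $c$.

Note also that for $x=T(c)$ and $y=uc$ the formula $xy$ has the form $F(u)$. Thus $u(xy)$ is an instance of $X$.

\medskip\noindent
\emph{Step 4: two converses.} First use $(\ddagger)$ with $d=X$, $e=E(Q,IX)$, $x=T(Q)$, $y=uQ$, and
\[s=(((xy)(xy))(u(xy)))u.\]
This $s$ has the form $F(xy)$, and it is also an instance of $IX$ followed by $u$. So $T(Q)$ is available, and with it the converse $p((qp)q)$ of $Q$.

Then use $(\ddagger)$ with this converse as $d$, and with $e=E(X,X)$, $x=T(X)$, $y=uX$, and $s=(u(xy))u$. We get $T(X)$, and with it the converse $Y$ of $X$. Lines 15--21 above have at most eight variables, so transitivity and symmetry are available.

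\medskip\noindent
\emph{Step 5: the other axioms.} By $(\dagger)$, $G(X)*Y\To Z=(((wa)v)(av))w$. For available formulas with three variables, the following moves preserve availability:
\begin{itemize}
\item $pq\mapsto qp$, by symmetry;
\item $(pq)r\mapsto(qp)r$, by $((yx)z)((xy)z)$, which is symmetry detached from transitivity;
\item $(pq)r\mapsto(qr)p$, since $G((pq)r)*Z\To(qr)p$.
\end{itemize}
View a formula as an unrooted tree with labelled leaves, inner vertices of degree three, and one marked edge separating antecedent from consequent. The moves carry the mark to any edge and exchange the branches at any vertex. They therefore connect any two formulas with the same unrooted tree. Up to renaming, the first three axioms listed in Section 1.1 have the tree of $X$, and the other ten have the tree of $Z$. This proves the upper bound in Theorem~\ref{width}.

\medskip\noindent
{\bf Open Question}. Is 21 the least length in Theorem~\ref{short}? I have not been able to shorten the proof or to show that it is shortest.

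\section{Close Inspection of $XCB$}

It remains to show that width ten is not enough. We describe a class of theorems that proofs of this width cannot leave. In this section $F(t)$ denotes any formula $((ty)(zy))z$, with $y$ and $z$ arbitrary formulas, and no convention about fresh variables is in force.

\subsection{The Shapes of Narrow Theorems}

We define the \emph{weight} $|t|$ of a formula, a positive integer or $\infty$, by recursion on length. A formula of finite weight is \emph{known}. The weight of a word is the sum of the weights of its letters. Put $k^*=k$ for $k\le13$ and $k^*=k+1$ for $k\ge14$.

A \emph{presentation} of a formula is a way of writing it in one of the following forms. Here $u,v,w$ are arbitrary formulas. The formulas $a,b,c$ and all letters are the \emph{slots}, and they must be known.
\[\begin{array}{cll}
\text{type}&\text{form}&\text{cost}\\ \hline
\mathsf P& ab & |a|+|b|\\
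\mathsf M& (\delta w)(\beta w) & 1+|\delta|+|\beta|\\
\mathsf K& (\delta((\beta w)c))(\gamma w),\ \text{ with }|\gamma|\le3 & 1+|\delta|+|\beta|+|\gamma|+|c|^*\\
\mathsf G& (\delta((\beta u)v))((\gamma u)v) & 2+|\delta|+|\beta|+|\gamma|\\
\mathsf F& (\delta((bw)(vw)))v & 2+|\delta|+|b|\\
\mathsf Q& (\delta((\beta(wv))w))v & 2+|\delta|+|\beta|\\
\mathsf H& (\delta u)F(\beta u) & 3+|\delta|^*+|\beta|
\end{array}\]
The weight of a formula is the least cost of a presentation, or $\infty$ if there is none. We use a cheapest presentation unless another is specified. The word $\delta$ is the \emph{prefix}. A presentation is \emph{expanding} if it has type $\mathsf M$ or $\mathsf H$ and empty prefix. In that case the consequent contains the antecedent.

By induction, known formulas are theorems, and substitution does not increase weight. The formulas of weight 1 are those of the form $ww$. Adding letters to a prefix, or to the left slot in type $\mathsf P$, gives the \emph{insertion} inequality
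\[|(\delta p)q|\le(|\delta|+|pq|)^*.\]

The following closure statement is the heart of the matter.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item[(D)] Let $st$ have a presentation of cost $m$, and put $n=m+|s|$. Assume that $n\le18$, or that $m\le10$ and $|s|\le10$. Then $|t|\le n-1$. If $n\le15$ and the presentation is not expanding, then $|t|\le n-2$.
\item[(R)] Let $st$ have a presentation of cost $m$, and assume $n=m+|t|^*\le19$. If the type is $\mathsf H$, assume also that $|t|\le13$. Then $|s|\le n-1$.
\item[(S)] Let $(cp)q$ have a presentation of cost $m$, and assume $n=m+|c|\le18$. If the presentation is expanding, then appending $c$ to its word $\beta$ gives an expanding presentation of $pq$ of cost $n$. Otherwise $|pq|\le n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{width}]
A known formula with $2k\le20$ variable occurrences has weight at most $k$. Indeed, in each form every slot occurs once, and the constant term of the cost counts the remaining parts, each of which occurs twice. The claim follows by induction, the slots being too light for the stars to matter.

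Consider a proof of width at most ten. Its lines have the 2-property, hence at most 20 variable occurrences. We have $|X|\le3$. If two lines have weight at most 10, so do their instances, and by (D) a formula obtained from them by condensed detachment is known. It therefore has weight at most 10. So every line is known.

No proper subformula of $\varphi$ is a theorem, so a presentation of $\varphi$ would have no slots. Then $\varphi$ would be an instance of $ww$, of $Q$, or of $X$. But $\varphi$ has the 2-property, repeats no compound subformula, and is not a variant of one of these three formulas. Hence $\varphi$ is not a line of the proof.
\end{proof}

\subsection{The Behavior of Known Formulas}

We prove the Proposition by simultaneous induction on $n$. Lemmas \ref{small}--\ref{converse} are part of this induction. Each involves a number $k$ and uses the Proposition only for $n\le k+1$.

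We say that a formula is \emph{obtained} from some known formulas, the data, if it results from them by (D), (R), (S), insertion, and the forms in the table, with no datum used twice. Its weight is then at most the sum of the weights of the data, plus the constant terms of the forms used. Where a star could affect this bound we account for it. In particular, $t$ is obtained from $\alpha t$ and $\alpha$ by (D), and $\alpha t$ from $t$ and $\alpha$ by type $\mathsf P$. Observe that (R) always gives $|s|\le m+|t|$, and that its proviso on type $\mathsf H$ is automatic when $m+|t|\le16$.

Two elementary observations will be used throughout. First, if $\alpha s=\beta t$, then one of $\alpha,\beta$ is an initial segment of the other. In particular:
\[\text{if $\theta(xy)=\gamma w$ and $w$ is shorter than $xy$, then $x$ is a letter of $\gamma$.}\tag{T}\]
Second, a presentation of $(tr)v$ of cost $m$ can be \emph{split}. Reading the table gives eight cases, the last six with empty prefix.
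\begin{itemize}
\item[$\mathsf 0$:] The prefix is nonempty. Then $t$ is its first letter, and deleting $t$ leaves a presentation of $rv$ of the same type and of cost at most $m-|t|$.
\item[$\mathsf P$:] $|tr|+|v|=m$.
\item[$\mathsf M$:] $v=\beta(tr)$.
\item[$\mathsf K$:] $t=\beta w$ and $v=\gamma w$, and $r$ is a slot.
\item[$\mathsf G$:] $t=\beta u$ and $v=(\gamma u)r$.
\item[$\mathsf F$:] $t=bw$ and $r=vw$.
\item[$\mathsf Q$:] $t=\beta(rv)$.
\item[$\mathsf H$:] $v=F(\beta(tr))$.
\end{itemize}

\begin{lemma}\label{small}
Each of the following implies $|x|\le k$.
\begin{enumerate}
\item[(i)] $k=|y(xy)|\le16$.
\item[(ii)] $k=|(yx)y|\le17$.
\item[(iii)] $(xy)s$ has a nonexpanding presentation of cost $m$, and $k=m+|ys|\le14$.
\item[(iv)] $\theta(xy)=\beta(r(\beta'(sr)))$, and $k=|\theta|+|\beta|+|\beta'|+|ys|\le14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In type $\mathsf P$, use (R). In types $\mathsf M$ and $\mathsf K$, use (T). In types $\mathsf G$, $\mathsf F$, and $\mathsf Q$, the formula $y$ would be a proper subformula of itself. In type $\mathsf H$ we have $y=\delta u$ and $x=((\beta u)r)((\delta u)r)$ for some $r$, which has type $\mathsf G$.

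(ii) Split. In case $\mathsf0$, apply (R) to the resulting presentation of $xy$. The proviso holds, because type $\mathsf H$ and $|y|\ge14$ would force $k\ge3+14^*=18$. In case $\mathsf P$, use (D). In case $\mathsf K$, $x$ is a slot. In case $\mathsf G$ we have $\beta u=(\gamma u)x$, so $\beta=(\gamma u,\beta')$ and $x=\beta'u$; obtain $u$ from the letter $\gamma u$, and then $x$. In case $\mathsf F$, $x=(bw)w$ has type $\mathsf M$. The other cases make $y$ a proper subformula of itself.

(iii) Split. In case $\mathsf0$, $x$ is a slot. In case $\mathsf P$, obtain $y$ and then $x$ by (R). In case $\mathsf K$, $y$ is a slot; obtain $s=\gamma w$, then $w$, then $x=\beta w$. In case $\mathsf G$, $ys=y((\gamma u)y)$; obtain $\gamma u$ by (i), then $x=\beta u$. In case $\mathsf F$, $ys=(sw)s$; obtain $w$ by (ii), then $x=bw$. In case $\mathsf Q$, $x=\beta(ys)$.

(iv) The right side is $\omega r$ with $\omega=(\beta,r,\beta',s)$. If $\omega$ is an initial segment of $\theta$, then $r$ and $s$ are letters of $\theta$, and $r=\theta'(xy)$ for the rest $\theta'$ of $\theta$. Obtain $xy$ from $r$, obtain $y$ from $ys$ and $s$, and apply (R).

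Otherwise $x$ occupies a position in $\omega$. If the position lies in $\beta$ or $\beta'$, we are done. If it is that of $r$, then $ys=(\beta'(sx))s$; use (S) and (ii). If it is that of $s$, then $y=r$ is a letter of $\theta$, and $x=s$ is obtained from $ys$ by (D).
\end{proof}

\begin{lemma}\label{pair}
If $k=|(tr)(t'r)|\le17$, then one of the following holds.
\begin{enumerate}
\item[(U1)] $|tr|+|t'r|\le k$.
\item[(U2)] $|tt'|\le k$.
\item[(U3)] $t=\beta(r(t'r))$ with $|\beta|\le k-2$.
\item[(U4)] $t'=((\beta(tr))v)(rv)$ for some $v$, with $|\beta|\le k-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split. Cases $\mathsf P$, $\mathsf Q$, and $\mathsf H$ give (U1), (U3), and (U4). Case $\mathsf F$ makes $r$ a proper subformula of itself. The rest give (U2), as follows. In case $\mathsf0$, $t$ is a slot and $t'$ is obtained by Lemma~\ref{small}(i). In case $\mathsf M$, the word $\beta$ must be empty, so $t=t'$. In case $\mathsf G$, $tt'=(\beta u)(\gamma u)$ has type $\mathsf M$. In case $\mathsf K$ with $\gamma$ empty, $tt'=(\beta(t'r))t'$ has type $\mathsf K$. In case $\mathsf K$ with $\gamma=(t',\gamma')$, obtain $w$ from the slot $r=\gamma'w$, and then $t=\beta w$.
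\end{proof}

The next lemma limits what the mechanism of Lemma~\ref{machine} can produce.

\begin{lemma}\label{main}
Let $d=(\alpha(xy))s$, $e=ys$, and $k=|\alpha|+|d|+|e|\le11$. If $k=11$, assume that $|\alpha|=3$ or $|e|\ne3$. Then $|x|\le k$.
\end{lemma}

\begin{proof}
We use induction on $k$. Suppose that the presentation of $d$ is not expanding. If $\alpha$ is empty, use Lemma~\ref{small}(iii). If not, (S) removes the first letter of $\alpha$ and lowers $k$.

So let it be expanding. Then $s=\theta(xy)$ in type $\mathsf M$, and $s=F(\theta(xy))$ in type $\mathsf H$, where $\theta$ is the word of the presentation followed by $\alpha$. Since $s$ contains $y$, the type of $e$ is not $\mathsf F$ or $\mathsf Q$. If it is $\mathsf P$, then $y$ and $s$ are slots, and we obtain in turn $\alpha(xy)$, $xy$, and $x$. The remaining combinations are these.
\begin{itemize}
\item $d$ has type $\mathsf M$ and $e$ has type $\mathsf M$ or $\mathsf K$, or both have type $\mathsf H$. Then (T) shows that $x$ is a slot of $e$.
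\item $d$ has type $\mathsf M$ and $e$ has type $\mathsf G$. This is impossible: the consequent of $s$ would both contain $y$ and be a proper subformula of $y$.
\item $d$ has type $\mathsf M$ and $e$ has type $\mathsf H$. Write $y=\delta u$ and $\theta(xy)=F(\gamma u)$. If $\theta$ is empty, then $x=((\gamma u)r)((\delta u)r)$ has type $\mathsf G$. Otherwise $\theta=(c,\theta')$ with $c=((\gamma u)r)((\theta'(xy))r)$. This leads to Case A.
\item $d$ has type $\mathsf H$ and $e$ has type $\mathsf M$. Write $y=\delta u$ and $s=\gamma u$. Since $s$ properly contains $u$, we have $\gamma=(c,\gamma')$ with $c=((\theta(xy))r)((\gamma'u)r)$. This also leads to Case A.
\item $d$ has type $\mathsf H$ and $e$ has type $\mathsf K$ or $\mathsf G$. These are Cases B and C.
\end{itemize}

\emph{Case A.} After dropping primes we have
\[c=(tr)(t'r),\quad \{t,t'\}=\{\theta(xy),\gamma u\},\quad y=\delta u,\quad |c|+|\theta|+|\gamma|+|\delta|\le k-4 .\]
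There are two ways to finish.

(A1) Suppose that for some $s'$ the weights of $ts'$, $t's'$, $\theta$, $\gamma$, and $\delta$ sum to less than $k$. Then (S) and insertion turn $(\gamma u)s'$ into $ys'$, and the induction hypothesis applies with $\alpha=\theta$. A bound on $|tt'|$ can be used in this way by taking $s'=t'$.

(A2) Suppose that one of $t,t'$ equals $\beta(r(\beta'(s'r)))$, that the other equals $\beta_1w$, and that $s'=\beta_2w$, where the four new words consist of unused data. If the first is $\theta(xy)$, then $(\gamma u)s'$ has type $\mathsf M$. We obtain $ys'$ from it and apply Lemma~\ref{small}(iv). Suppose instead that the first is $\gamma u$. If $w$ is shorter than $xy$, use (T). If not, then $w=\theta'(xy)$ for a final segment $\theta'$ of $\theta$, so $s'$ contains $u$. Hence $(\beta,r,\beta',s')$ is an initial segment of $\gamma$, and $r=\gamma'u$ for the rest $\gamma'$. From the letter $r$ we obtain $u$ and $y$. From the letter $s'$ we obtain $w$ and $xy$. Then (R) gives $x$.

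Apply Lemma~\ref{pair} to $c$. Alternatives (U1) and (U2) fall under (A1), and (U3) falls under (A2). So let $t'=((\beta(tr))v)(rv)$ with $|\beta|\le|c|-3$.

Suppose first that $\theta$ is empty and $t'=xy$. Then $x=(\beta((\gamma u)r))v$ and $\delta u=rv$. If $\delta$ is empty, $x$ has type $\mathsf Q$. Otherwise $\delta=(r,\delta')$ and $v=\delta'u$, where $|\delta'|\le k-8\le3$, and $x$ has type $\mathsf K$.

In all other situations the word of $t'$ is nonempty. (If $t'=\gamma u$, this is because $t'$ properly contains $t$, hence $u$.) Its first letter is $c'=(\beta(tr))v$. Remove that letter, keeping the names $t'$, $\theta$, $\gamma$ for the shortened objects, so that now $t'=rv$. By (S), $(tr)v$ has a presentation of cost $m\le|c'|+|\beta|$, and
\[m+|\theta|+|\gamma|+|\delta|\le k-7\le4 .\]
Split this presentation.
\begin{itemize}
\item In case $\mathsf0$, $tt'$ has type $\mathsf P$. In cases $\mathsf K$ and $\mathsf Q$ it has type $\mathsf M$. Use (A1).
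\item In case $\mathsf P$, $tr$ is a slot and $t'r=(rv)r$ has type $\mathsf K$. Use (A1).
\item In case $\mathsf F$, $tw=(bw)w$ has type $\mathsf M$ and $t'w=((vw)v)w$ has type $\mathsf Q$. Use (A1).
\item In cases $\mathsf M$ and $\mathsf G$, use (A2).
\end{itemize}

We show that case $\mathsf H$ cannot occur. In it, $t'=rF(\beta'(tr))$ and $m=3+|\beta'|$, so $|\beta'|+|\theta|+|\gamma|+|\delta|\le1$. If $t'=\gamma u$, then $\gamma$ would need two letters. Hence $t'=\theta(xy)$ and $t=\gamma u$, and the original $e$ had type $\mathsf H$.

If $\theta$ is empty, then $\delta u=F(\beta'((\gamma u)x))$. So $\delta$ is a single letter of weight 1, and the other words are empty. That letter has the form $((ux)r')(ur')$, whose two halves differ, a contradiction.

So $\theta=(r)$ with $|r|=1$, and all the inequalities above are equalities. In particular $k=11$, $|e|=3$, and $m=3=|c'|+|\beta|$. If $\beta$ were nonempty, equality in (S) would make its letters slots of the presentation, giving $m>3$. So $\beta$ is empty, and the original $\theta$ was $(c,c',r)$, with weights $3,3,1$. Its final segment $\alpha$ has weight $0$, $1$, $4$, or $7$, contrary to hypothesis.

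\emph{Case B.} Here $y=\delta((\beta w)b)$ and $s=\gamma w$ with $|\gamma|\le3$. Put $t=\theta(xy)$, which properly contains $w$. As before, $\gamma=(c,\gamma')$ with $c=(tr)(t'r)$, where $t'=\gamma'w$. The formula $yt'$ has type $\mathsf K$ and weight at most $|e|-|c|$.

Apply Lemma~\ref{pair} to $c$. Under (U2), use the induction hypothesis with $t'$ in place of $s$. Under (U3), use Lemma~\ref{small}(iv). Under (U4) we would have $|c|=3$, so $t'=w$ would contain $t$, which is absurd.

Under (U1), if $|t'r|=1$, then $r=t'$ and we are back in (U2). Otherwise $|tr|=1$, $|t'r|=2$, and $\gamma'$ is empty, so $|wt|=2$. Since $t$ is longer than $w$, the type of $wt$ is $\mathsf P$ or $\mathsf M$. In type $\mathsf P$, obtain $y$ from $w$ and $xy$ from $t$, and apply (R). In type $\mathsf M$, use (T).

\emph{Case C.} Here $y=\delta((\beta u)v)$ and $s=(\gamma u)v$. With $t=\theta(xy)$ this gives $\gamma u=(tr)(vr)$. As $t$ contains $u$, we have $\gamma=(c,\gamma')$ with $c=tr$ and $\gamma'u=vr$.

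If $\gamma'$ is empty, then $yr=(\delta((\beta(vr))v))r$ has type $\mathsf Q$. Otherwise $\gamma'=(v,\gamma'')$ and $r=\gamma''u$, and $yr$ has type $\mathsf K$ provided that $|\gamma''|\le3$. In either event the induction hypothesis applies to $tr$ and $yr$. If $|\gamma''|\ge4$, then $k\le11$ forces $|c|=1$. So $t=r=\gamma''u$, and (T) applies.
\end{proof}

\begin{lemma}\label{converse}
Suppose that $k=|F(x)|\le13$. Or suppose that $k=14$ and $F(x)=\eta b$, where $\eta$ is nonempty, $|\eta|\le6$, and $|b|\le8$. Then $|x|\le k$.
\end{lemma}

\begin{proof}
Write $F(x)=((xy)(qy))q$ and split. Under the second hypothesis, use the presentation of type $\mathsf P$.

In case $\mathsf0$, $xy$ and $(qy)q$ are known; obtain $y$ by Lemma~\ref{small}(ii), and then $x$. Cases $\mathsf M$, $\mathsf G$, and $\mathsf H$ make $q$ a proper subformula of itself. In case $\mathsf F$, and in cases $\mathsf K$ and $\mathsf Q$ with $\beta$ nonempty, $x$ is a slot. In case $\mathsf Q$ with $\beta$ empty, $x=qq$. In case $\mathsf K$ with $\beta$ empty, the slot $qy$ equals $(\gamma(xy))y$. Then (S) gives $(xy)y$, which has no expanding presentation, and Lemma~\ref{small}(iii) applies with $s=y$.

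In case $\mathsf P$, put $p=(xy)(qy)$, so that $|p|+|q|\le k$. Apply Lemma~\ref{pair} to $p$. Under (U1), obtain $y$ by (D) and $x$ by (R). Under (U2), use (R). Under (U3), $x=\beta(y(qy))$, and $y(qy)$ has type $\mathsf M$. Under (U4),
\[q=de,\qquad d=(\alpha(xy))s,\qquad e=ys,\qquad |\alpha|\le|p|-3 .\]
Now apply Lemma~\ref{pair} to $q$. Alternative (U4) would make $y$ a proper subformula of itself. Under (U3), use Lemma~\ref{small}(iv) with $y$ in place of $s$. Under (U2), (S) gives $(xy)y$, and we finish as above. Under (U1), $|\alpha|+|d|+|e|\le k-3$, and we use Lemma~\ref{main}.

Its extra hypothesis has to be checked when this sum is 11, so that $k=14$. If $\eta=(p)$, then $|\alpha|\le3$ and $|d|+|e|\le|b|\le8$, whence $|\alpha|=3$. Otherwise $p$ and $d$ are the first two letters of $\eta$. Then $|\alpha|+|d|\le3$, whence $|e|\ge8$.
\end{proof}

\subsection{The Resistance of Width Ten}

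\begin{proof}[Proof of the Proposition]
Assume all three parts for smaller $n$.

\emph{Part (S).} Split $(cp)q$. Cases $\mathsf M$ and $\mathsf H$ give the stated presentation. In case $\mathsf0$, $|pq|\le m-|c|$. In case $\mathsf P$, obtain $p$ by (D), and then $pq$. In case $\mathsf K$, obtain $w$ from $c=\beta w$, then $q=\gamma w$, and then $pq$ with the slot $p$. In case $\mathsf G$, obtain $\gamma u$ from $c=\beta u$; now $pq=p((\gamma u)p)$ has type $\mathsf M$. In case $\mathsf F$, (D) gives $|w|\le|c|+|b|-1$, and $pq=(qw)q$ has type $\mathsf K$ and cost $1+|w|^*$. In case $\mathsf Q$, obtain $pq$ from $c=\beta(pq)$. In all six of these cases $|pq|\le n-1$.

\emph{Part (R).} Type $\mathsf P$ is immediate. In types $\mathsf M$ and $\mathsf K$, obtain $w$ from $t$, and build $s$ from $w$ and the remaining slots. In type $\mathsf G$, use (S) to pass from $t$ to $uv$, insert $\beta$, and attach $\delta$; the constant 2 in the cost pays for a possible star. In type $\mathsf F$, $s=\delta((bw)(tw))$, and $(bw)(tw)$ has type $\mathsf M$. In type $\mathsf Q$, $s=\delta((\beta(wt))w)$, and $(\beta(wt))w$ has type $\mathsf K$ and cost $1+|\beta|+|t|^*$. In type $\mathsf H$, Lemma~\ref{converse} gives $|\beta u|\le|t|$, and we obtain $u$ and $s=\delta u$. In each type $|s|\le n-1$.

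\emph{Part (D).} In type $\mathsf P$, $|t|\le n-2$. In the other types write $s=\delta s_0$ and detach the letters of $\delta$ one at a time. The first use of (D) has total at most 17 or has both arguments of weight at most 10. Later uses have total at most $n-2\le18$. If $\delta$ has $\ell$ letters, we get
\[|s_0|\le|s|+|\delta|-\ell .\]

In types $\mathsf M$ and $\mathsf H$, we have $t=\beta s_0$ or $t=F(\beta s_0)$. The latter has type $\mathsf F$ with slot $\beta s_0$. In both, $|t|\le n-1-\ell$.

In type $\mathsf K$, apply (R) to $s_0=(\beta w)c$. The total is at most $n-1$. The proviso holds, since either this total is at most 17 or $|c|\le9$. Then obtain $w$ and $t=\gamma w$, with $|t|\le n-2$.

In type $\mathsf G$, (S) and insertion give $|t|\le(n-2)^*$. This is at most $n-1$, and it is $n-2$ when $n\le15$.

In type $\mathsf Q$, remove $\beta$ from $s_0=(\beta(wt))w$ by (S). No presentation met on the way is expanding, so each letter saves a unit. Thus $k=|(wt)w|$ is at most $n-2$, and at most $n-3$ if $\delta$ or $\beta$ is nonempty. If both are empty, then $k=|s|\le16$. So $k\le17$, and Lemma~\ref{small}(ii) gives $|t|\le n-2$.

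In type $\mathsf F$, we have $s_0=(bw)(tw)$ and $|s_0|+|b|\le n-2-\ell$. Apply Lemma~\ref{pair} to $s_0$. Under (U2), obtain $t$ by (D). Under (U3), obtain $w(tw)$ from $b$ and use Lemma~\ref{small}(i). Under (U4), $t$ has type $\mathsf G$. Under (U1), (D) gives $|w|\le|bw|+|b|-1$, and we apply (R) to $tw$ and $w$. Each time $|t|\le n-2$, unless the proviso of (R) fails.

Suppose that it fails, so that $tw$ has type $\mathsf H$ and $|w|\ge14$. Then
\[17\le|tw|+|w|\le n-3-\ell .\]
Hence $n=20$, $\ell=0$, and all the bounds are tight:
\[|b|=8,\qquad |bw|=7,\qquad |tw|=3,\qquad |w|=14 .\]
The presentation of $tw$ has no slots, so $w=F(t)$. By the last clause of (D), applied with total 15, the presentation of $bw$ is expanding. If $w=F(\eta b)$, then $|\eta|=4$ and $t=\eta b$ has weight at most 12. If $w=\eta b$, then $|\eta|=6$ and Lemma~\ref{converse} gives $|t|\le14$. In both cases $|t|\le n-2$.
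\end{proof}

\section{Summary}

Symmetry and transitivity follow from $XCB$ in 21 applications of condensed detachment, the saving being bought with one formula of 139 symbols. At the other extreme, the same two formulas and all the other shortest single axioms can be reached without exceeding eleven variables. Under a limit of ten variables, every deducible formula keeps one of seven shapes, and none of these targets has such a shape. The least width is thus settled. The least length is at most 21 and remains to be determined.

\begin{thebibliography}{99}
\bibitem{Bel} Belnap, N., ``The two-property'', \emph{Relevance Logic Newsletter} {\bf 1} (1976) 173--180.

\bibitem{Hod} Hodgson, K., ``Shortest single axioms for the equivalential calculus with CD and RCD'', \emph{J. Automated Reasoning} {\bf 20} (1998) 283--316.

\bibitem{K78} Kalman, J. A., ``A shortest single axiom for the classical equivalential calculus'', \emph{Notre Dame J. Formal Logic} {\bf 19} (1978) 141--144.

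\bibitem{K82} Kalman, J. A., ``The two-property and condensed detachment'', \emph{Studia Logica} {\bf 41} (1982) 173--179.

\bibitem{K83} Kalman, J. A., ``Condensed detachment as a rule of inference'', \emph{Studia Logica} {\bf 42} (1983) 443--451.

\bibitem{Luk} {\L}ukasiewicz, J., \emph{Selected Works}, edited by L. Borkowski, North-Holland, Amsterdam, 1970.

\bibitem{MP} Meredith, C. A., and Prior, A. N., ``Notes on the axiomatics of the propositional calculus'', \emph{Notre Dame J. Formal Logic} {\bf 4} (1963) 171--187.

\bibitem{Pet} Peterson, J. G., \emph{The Possible Shortest Single Axioms for EC-Tautologies}, Report 105, Department of Mathematics, University of Auckland, 1977.

\bibitem{Sti} Stickel, M. E., ``Finding very short proofs'', slides, Artificial Intelligence Center, SRI International.

\bibitem{Wos} Wos, L., ``Meeting the challenge of fifty years of logic'', \emph{J. Automated Reasoning} {\bf 6} (1990) 213--232.

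\bibitem{WUF} Wos, L., Ulrich, D., and Fitelson, B., ``Vanquishing the XCB question: The methodological discovery of the last shortest single axiom for the equivalential calculus'', arXiv:cs/0211014, 2002.

\bibitem{WUF2} Wos, L., Ulrich, D., and Fitelson, B., ``XCB, the last of the shortest single axioms for the classical equivalential calculus'', arXiv:cs/0211015, 2002.

\bibitem{W83} Wos, L., Winker, S., Veroff, R., Smith, B., and Henschen, L., ``Questions concerning possible shortest single axioms for the equivalential calculus: An application of automated theorem proving to infinite domains'', \emph{Notre Dame J. Formal Logic} {\bf 24} (1983) 205--223.
\end{thebibliography}

\end{document}
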